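\documentclass[12pt,letterpaper]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{On the isotopy problem for knots of nonvanishing torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two knots of constant torsion which have the same knot type and self-linking number but are not isotopic through knots of nonvanishing torsion. The classification theorems of Gluck--Pan and Ghomi--Raffaelli therefore fail when curvature is replaced by torsion. The proof shows that a densely woven knot of positive torsion is locked in place, up to projective transformations. We also realize every knot type, with every self-linking number, by a curve of constant torsion.
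\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed space curve with nonvanishing curvature carries a Frenet frame. If the curve is embedded, its linking number with a push-off along the binormal is its \emph{self-linking number}. In terms of writhe and torsion \cite{pohl},
\begin{equation*}
\SL(\gamma)=\Wr(\gamma)+\frac{1}{2\pi}\int\tau\,\mathrm{d}s .
\end{equation*}
This integer cannot change during an isotopy which keeps the curvature positive.

Deformations under conditions on the curvature are well understood. Feldman \cite{feldman} found that closed curves of nonvanishing curvature fall into two homotopy classes. Gluck and Pan \cite{GP} proved that two knots of nonvanishing curvature are isotopic through such knots exactly when they have the same knot type and self-linking number. Ghomi and Raffaelli \cite{GRcurv} proved the same for constant curvature.

Less is known for torsion. Little \cite{little} showed in 1971 that closed curves of nonvanishing torsion fall into four homotopy classes, distinguished by the sign of the torsion and the homotopy class of the Frenet frame. Ghomi and Raffaelli \cite{GRtors} showed that every knot type contains a curve of constant torsion. This leaves the isotopy problem: do knot type and self-linking number classify knots of positive torsion, or of constant positive torsion? As far as we know, neither case has been decided. The results above all express flexibility, but here the answer is no.

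\begin{theorem}\label{thm:main}
There are smooth knots $\gamma_0$ and $\gamma_1$ in $\R^3$, with positive curvature and constant torsion $1$, which have the same knot type and the same self-linking number but are not isotopic through knots of nonvanishing torsion. Moreover, $\gamma_0$ can be chosen in infinitely many different classes for this kind of isotopy.
\end{theorem}

By \cite{GP} and \cite{little}, one knot can be deformed to the other if we give up either the torsion condition or embeddedness. Only the two together create an obstruction.

We tell the knots apart by their \emph{order}, the largest number of points in which they meet a plane. Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:locked}
For every $\eps>0$ there are an integer $M$ and a smooth knot $\gamma_0$ of constant positive torsion, within Hausdorff distance $\eps$ of the solid unit ball, with the following property. Any knot isotopic to $\gamma_0$ through knots of nonvanishing torsion has order at most $M$, and can be brought uniformly within $\eps$ of $\gamma_0$ by a projective transformation and a reparametrization.
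\end{theorem}

\begin{theorem}\label{thm:flexible}
For every knot type $K$ and every integer $n$, there are smooth knots of type $K$ with positive curvature, constant torsion $1$, self-linking number $n$, and arbitrarily large order.
\end{theorem}

Theorem~\ref{thm:flexible} adds control of the self-linking number to the existence theorem of \cite{GRtors}. Most of our work goes into Theorem~\ref{thm:locked}. The knot there follows a polygon which runs several times around each member of a dense family of triangles. Suppose we move it slightly. Since strands cannot cross, they are all displaced by approximately one vector field. In particular, the laps around each triangle stay together, and positive torsion then forces them to stay planar. A vector field which preserves planes is projective. So the knot has moved much less than we supposed, modulo the projective group, and it can never get away.

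The planarity step is a quantitative form of the fact that a closed curve of nonnegative torsion over a convex plane curve is planar. This is a consequence of Sedykh's four vertex theorem \cite{sedykh} and its refinements, and we adapt the integral proof of Bray and Jauregui \cite{BJ}. We pass between polygons and smooth curves by rounding corners in their planes and comparing tantrices, as is done for writhe in \cite{cantarella}. Related obstructions occur for polygons with fixed edge lengths \cite{CJ} and for weavings of straight lines \cite{PPW}, although our strands are free to bend and stretch.

Section~\ref{sec:definitions} sets up notation, and Section~\ref{sec:crossings} describes knots which follow a polygon. In Sections~\ref{sec:fieldI} and~\ref{sec:fieldII} we find the vector field and show that it is nearly projective. Section~\ref{sec:estimate} completes the rigidity argument. The two kinds of knots are built in Section~\ref{sec:examples}, and the last section lists open problems. One limitation should be stated at once: we do not control the knot type in Theorem~\ref{thm:main}, so the case of the unknot remains open.

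\section{Definitions}\label{sec:definitions}

Our curves are oriented and of class $\mathcal{C}^3$. We call $\gamma$ \emph{twisted} if $\det(\gamma',\gamma'',\gamma''')>0$, so that curvature and torsion are positive, and we write $T$ and $B$ for its unit tangent and binormal. A \emph{twisted isotopy} is a path of twisted knots, continuous in the $\mathcal{C}^3$ topology. The order of a curve is preserved by any projective transformation which keeps the curve in $\R^3$.

Suppose the binormal of a twisted arc has positive $z$-component. Its projection $c$ to the $xy$-plane then has positive curvature, and can be parametrized by its tangent angle $\phi$. Let $\mathbf{t}=(\cos\phi,\sin\phi)$ and $\mathbf{n}=(-\sin\phi,\cos\phi)$. Let $w(\phi)$ be the derivative of $z$ with respect to arclength on $c$. Since $\gamma'$ is a positive multiple of $(\mathbf{t},w)$, positivity of the torsion says that
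\begin{equation}\label{eqn:mu}
\mu:=w''+w>0 .
\end{equation}
The osculating plane at $\phi$ is the graph of the affine function
\begin{equation*}
A_\phi(x)=z(\phi)+(w\mathbf{t}+w'\mathbf{n})\cdot(x-c(\phi)),
\end{equation*}
and differentiating gives
\begin{equation}\label{eqn:osc}
\frac{\partial}{\partial\phi}A_\phi(x)=\mu\;\mathbf{n}\cdot(x-c(\phi)).
\end{equation}

Call a solution of $v''+v=0$ a \emph{sinusoid}. On an interval shorter than $\pi$, a solution of \eqref{eqn:mu} lies strictly below the sinusoid with the same end values, and above each of its tangent sinusoids. In particular it agrees with any sinusoid at most twice. By Rolle's theorem, \emph{the arc has order at most three if $\phi$ varies by less than $\pi$.} Thus a closed twisted curve has finite order, and its short arcs have order at most three, uniformly in a $\mathcal{C}^3$ neighborhood of the curve.

We now describe our polygons. Let $\Omega_r$ be the closed ball of radius $r$ about the origin, and let $\Omega=\Omega_1$. A \emph{large triangle} is an ordered triple of points of $\Omega$ spanning area at least $10^{-3}$. Its sides have length at least $10^{-3}$. Fix
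\begin{equation*}
a=10^{-10},\qquad \sigma=a^2/100 .
\end{equation*}
Let $P$ be a closed polygon with vertices $p_i$. The edge $[p_i,p_{i+1}]$ has direction $u_i$ and midpoint $m_i$. The two edges at $p_i$ span a plane $\Pi_i$, with unit normal $b_i$ in the direction of $u_{i-1}\times u_i$.

\begin{definition}\label{def:weave}
A closed polygon in $\Omega$ is a \emph{$\delta$-weave} if
\begin{enumerate}
\item every edge has length at least $a$, and $|u_{i-1}\times u_i|\ge a$ for all $i$;
\item $|b_{i+1}-b_i|\le\delta$ for all $i$;
\item for each large triangle $\Delta=(q_0,q_1,q_2)$ there is an index $i$ such that $|p_{i+k}-q_{k\bmod 3}|\le\delta$ for $0\le k\le 12$.
\end{enumerate}
The twelve edges in (3), which make four laps, form a \emph{hoop} for $\Delta$.
\end{definition}

A weave need not be embedded.

\begin{definition}\label{def:shadow}
Let $\gamma$ be a twisted knot with cyclically ordered parameter values $s_i$, called \emph{marks}, one for each edge of $P$. Let $\alpha_i$ be the arc from $s_{i-1}$ to $s_i$. We say $\gamma$ \emph{$\eps$-shadows} $P$ if, for every $i$,
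\begin{enumerate}
\item $|\gamma(s_i)-m_i|<\eps$ and $|T(s_i)-u_i|<\eps$;
\item $|B-b_i|<\eps$ on $\alpha_i$, and $\alpha_i$ has total curvature less than $\pi$;
\item $\alpha_i$ comes closer than $\eps$ to $p_i$.
\end{enumerate}
\end{definition}

These are open conditions on the knot and its marks. From now on the constants in $O(\cdot)$ are absolute. In particular, they do not depend on the number of edges. A \emph{definite} quantity is one bounded below by a positive absolute constant.

\section{Strands and their crossings}\label{sec:crossings}

Let $P$ be a $\delta$-weave. The \emph{core} of an edge consists of its points at distance at least $\sigma$ from both ends.

\begin{lemma}\label{lem:shape}
Suppose $\gamma$ $\eps$-shadows $P$, with $\eps$ sufficiently small.
\begin{enumerate}
\item The projection of $\alpha_i$ to $\Pi_i$ is a convex arc, whose tangent lines all pass within $O(\eps)$ of $p_i$. Its turning angle and the total curvature of $\alpha_i$ are both within $O(\eps)$ of the exterior angle at $p_i$.
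\item After reparametrization, $\alpha_i$ is within $O(\eps)$ of the broken line $m_{i-1}p_im_i$.
\item For each edge $e$, an arc of $\gamma$ through the corresponding mark is a graph $x\mapsto x+d_e(x)$ over the core of $e$, with $d_e\perp e$ and $|d_e|+|d_e'|=O(\eps)$.
\end{enumerate}
In particular, if $P$ has $N$ edges then $\gamma$ has order at most $3N$.
\end{lemma}

\begin{proof}
Use $\Pi_i$ as the $xy$-plane. The condition on $B$ gives $w,w'=O(\eps)$. So $\alpha_i$ is within $O(\eps)$ of its projection, and its total curvature is $1+O(\eps)$ times the turning angle. That angle is less than $\pi+O(\eps)$, and modulo $2\pi$ it is within $O(\eps)$ of the exterior angle. It is therefore within $O(\eps)$ of the exterior angle itself, and less than $\pi$.

The projection is thus a convex arc in the triangle bounded by its chord and its end tangents. The vertices of this triangle are within $O(\eps)$ of $m_{i-1}$, $p_i$ and $m_i$, so the arc comes within $O(\eps)$ of the apex. Every tangent line separates the apex from the arc, which proves (1). By convexity the arc lies within $O(\eps)$ of the two legs, and its direction is within $O(\eps)$ of theirs except within $\sigma/2$ of the apex. This proves (2) and (3). Finally, each $\alpha_i$ has order at most three.
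\end{proof}

We call the arc in (3) the \emph{strand} of $e$, and $d_e$ its \emph{displacement}. For a point $x$ near $e$, we let $d_e(x)$ be the value at the closest point of $e$.

Through the end of Section~\ref{sec:estimate}, we fix a knot $\gamma_0$ which $\delta$-shadows $P$. We also fix a small absolute constant $\eps_1$. It must be small enough for Lemma~\ref{lem:shape}, and small compared with a few definite quantities which appear below.

\begin{definition}
A marked knot is \emph{$\eps$-trapped} if it $\eps$-shadows $P$ and is joined to $\gamma_0$ by a path of marked twisted knots which $\eps_1$-shadow $P$.
\end{definition}

When we take an $\eps$-trapped knot as a hypothesis, we assume that $\eps$ is sufficiently small and that
\begin{equation}\label{eqn:delta}
\delta\le\eps^6 .
\end{equation}
An edge \emph{represents} a segment if their corresponding endpoints are within $\delta$. Every chord of $\Omega$ which meets $\Omega_{0.95}$ is a side of a large triangle, and so is represented by an edge of $P$.

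\begin{lemma}\label{lem:cross}
Let edges $e,f$ represent segments $E,F$, whose directions make an angle with sine at least $1/10$. Suppose their common perpendicular has feet $x\in E$ and $y\in F$, at least $2\sigma$ from the ends of the segments. Let $\nu$ be a unit normal to both, and suppose $(x-y)\cdot\nu\ge\eps^5$. Then every $\eps$-trapped knot satisfies
\begin{equation*}
\bigl(d_e(x)-d_f(y)\bigr)\cdot\nu\ge-|x-y|-O(\eps^2).
\end{equation*}
\end{lemma}

\begin{proof}
Project along $\nu$. For any knot which $\eps_1$-shadows $P$, the two strands become graphs of small height and slope over transverse segments, so they cross exactly once. Their difference in height at the crossing varies continuously along the path from $\gamma_0$. It never vanishes, as the knots are embedded. For $\gamma_0$ it is at least $\eps^5-O(\delta)>0$, so it is always positive.

For an $\eps$-trapped knot the crossing occurs over points within $O(\eps)$ of $x$ and $y$. Since $d_e',d_f'=O(\eps)$, the difference in height is $|x-y|+(d_e(x)-d_f(y))\cdot\nu+O(\eps^2)$.
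\end{proof}

\section{The displacement field: I}\label{sec:fieldI}

Lemma~\ref{lem:cross} keeps two strands from passing through one another. We now use the density of the weave to keep them from moving apart. Throughout this section $\gamma$ is $\eps$-trapped. We say an edge \emph{passes through} $p$ if it comes within $\delta$ of $p$ and its ends are at least $3\sigma$ from $p$.

\begin{proposition}\label{prop:field}
There is a map $D\colon\Omega_{0.9}\to\R^3$ with $|D|=O(\eps)$ such that, whenever an edge $e$ passes through $p\in\Omega_{0.9}$, the displacement $d_e(p)$ is within $O(\eps^2)$ of the component of $D(p)$ normal to $e$.
\end{proposition}

\begin{proof}
Suppose $e$ and $f$ pass through $p$, with directions $u,u'$ satisfying $|u\times u'|\ge1/3$. Let $\nu$ be a unit normal to both. We claim that
\begin{equation}\label{eqn:contact}
\bigl(d_e(p)-d_f(p)\bigr)\cdot\nu=O(\eps^2).
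\end{equation}
Write $(\xi,\zeta,h)$ for the point $p+\xi u+\zeta u'+h\nu$, and put $\eta=\eps^2$. Consider the four lines
\begin{equation*}
E=\{(\xi,0,0)\},\quad F_1=\{(\eta,\zeta,3\eta\zeta-\eta^2)\},\quad
E_1=\{(\xi,\eta,\eta^2)\},\quad F=\{(0,\zeta,0)\}.
\end{equation*}
Each passes above the next, by a height $\eta^2$, at a point within $O(\eta)$ of $p$. The common normals of these three pairs are within $O(\eta)$ of $\nu$. The edges $e$ and $f$ represent segments of $E$ and $F$, and the chords of $\Omega$ on $F_1$ and $E_1$ are represented by edges $f_1$ and $e_1$. Three applications of Lemma~\ref{lem:cross} give
\begin{equation*}
d_e(p)\cdot\nu\ \ge\ d_{f_1}(p)\cdot\nu\ \ge\ d_{e_1}(p)\cdot\nu\ \ge\ d_f(p)\cdot\nu ,
\end{equation*}
each up to an error $O(\eps^2)$. Replacing $\nu$ by $-\nu$ proves \eqref{eqn:contact}.

Let $\mathbf{i}_1,\mathbf{i}_2,\mathbf{i}_3$ be the coordinate vectors, and choose edges representing the three chords through $p$ in these directions. By \eqref{eqn:contact}, the two edges normal to $\mathbf{i}_k$ have displacements whose $k$th components agree at $p$ up to $O(\eps^2)$. Take either value as the $k$th component of $D(p)$.

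Now let $e$ pass through $p$ with direction $u$, and put $\omega=d_e(p)-D(p)$. By \eqref{eqn:contact}, $\omega\cdot(u\times\mathbf{i}_k)=O(\eps^2)$ whenever $|u\times\mathbf{i}_k|\ge1/2$. This inequality fails for at most one $k$. In the identity
\begin{equation*}
|\omega\times u|^2=\sum_k\bigl(\omega\cdot(u\times\mathbf{i}_k)\bigr)^2
\end{equation*}
the exceptional term is at most $|\omega\times u|^2/4$. Hence $|\omega\times u|=O(\eps^2)$.
\end{proof}

Next we show that hoops stay flat. Take $v\in\Omega$ and $x,x'\in\Omega_{0.8}$ spanning area at least $10^{-3}$. Let $\Delta(v;x,x')$ be the triangle formed by $v$ and the points where the rays from $v$ through $x$ and $x'$ leave $\Omega$. It is a large triangle, and we call $x$ and $x'$ its \emph{anchors}. Number the edges of a hoop for it from $1$ to $12$. The \emph{middle} of the hoop is the arc of $\gamma$ from the mark on edge $4$ to the mark on edge $9$. For each side of the triangle, the middle contains a whole strand along that side, and a full lap between two marks on that side.

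\begin{proposition}\label{prop:flat}
Let $\Delta=\Delta(v;x,x')$ have plane $Q$ and unit normal $\nu$. There is an affine function $A$ on $Q$, of size $O(\eps)$ on $Q\cap\Omega_2$, such that the middle of a hoop for $\Delta$ lies within $O(\eps^2)$ of the plane $\{q+A(q)\nu : q\in Q\}$.
\end{proposition}

\begin{proof}
Use $Q$ as the $xy$-plane, oriented so that $\Delta$ is counterclockwise. Along the hoop the binormal is within $O(\eps)$ of the vertical. Hence $w,w'=O(\eps)$, and
\begin{equation}\label{eqn:mass}
\int\mu\,\mathrm{d}\phi=\int(w''+w)\,\mathrm{d}\phi=O(\eps).
\end{equation}
Let $\phi_-$ and $\phi_+$ correspond to the points $x+d_e(x)$ on the first and last laps. By Proposition~\ref{prop:field} these points have the same height up to $O(\eps^2)$. They lie within $O(\eps)$ of $x$, and their osculating planes have slope $O(\eps)$. So \eqref{eqn:osc} gives
\begin{equation}\label{eqn:clamp}
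\int_{\phi_-}^{\phi_+}\mu\;\mathbf{n}\cdot(x-c)\,\mathrm{d}\phi=A_{\phi_+}(x)-A_{\phi_-}(x)=O(\eps^2).
\end{equation}

Let $h_x(\phi)=\max_{y\in\Delta}\mathbf{n}\cdot(x-y)\ge0$ be the distance from $x$ to the support line of $\Delta$ with inner normal $\mathbf{n}$. By Lemma~\ref{lem:shape}(1), $\mathbf{n}\cdot(x-c)=h_x+O(\eps)$. With \eqref{eqn:mass} and \eqref{eqn:clamp}, this shows that $\mu h_x$ has integral $O(\eps^2)$ over $[\phi_-,\phi_+]$. Since $\mu>0$, the same bound holds over the middle, and likewise for $\mu h_{x'}$.

The midpoint of $x$ and $x'$ lies a definite distance inside $\Delta$, so $h_x+h_{x'}$ is definite. Therefore $\int\mu\,\mathrm{d}\phi=O(\eps^2)$ over the middle. By \eqref{eqn:osc}, the functions $A_\phi$ vary by only $O(\eps^2)$ there, and any one of them will serve as $A$.
\end{proof}

\section{The displacement field: II}\label{sec:fieldII}

A \emph{projective field} is a vector field $X(x)=x_0+Lx+(\ell\cdot x)\,x$, where $x_0,\ell\in\R^3$ and $L$ is linear. These fields generate the projective transformations. The next lemma is a stable, infinitesimal form of the fundamental theorem of projective geometry. It assumes no continuity.

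\begin{lemma}\label{lem:projective}
For every $\theta>0$ there is $\eta>0$ with the following property. Let $V\colon\Omega_{0.7}\to\R^3$ satisfy $|V|\le1$. Suppose that, for every chord of $\Omega_{0.7}$ and every unit vector $\nu$ normal to it, $V\cdot\nu$ is within $\eta$ of an affine function on that chord. Then $V$ is within $\theta$ of a projective field on $\Omega_{1/2}$.
\end{lemma}

\begin{proof}
Assume $\eta\le1$. On chords meeting $\Omega_{0.6}$ the affine functions have slope $O(1)$. Let $p,q\in\Omega_{0.6}$, with $q-p=tu$, $|u|=1$ and $0<t\le1/100$. The components of $V(p)-V(q)$ normal to $u$ are $O(t+\eta)$. For the remaining component, take $r$ with $r-p\perp u$ and $|r-p|=\sqrt t$. Some unit vector $u'$ normal to $r-q$ has $|u'-u|=O(\sqrt t)$. Comparing $V\cdot u$ at $p$ and $r$, and $V\cdot u'$ at $r$ and $q$, we find
\begin{equation*}
|V(p)-V(q)|=O(\sqrt t+\eta).
\end{equation*}

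If the lemma fails, there are counterexamples with $\eta\to0$. By this estimate and the diagonal argument of Arzel\`a and Ascoli, a subsequence converges uniformly on $\Omega_{0.6}$. The limit $V$ is continuous, and its normal components are exactly affine along every chord. It suffices to show that $V$ is projective on $\Omega_{1/2}$.

The condition survives mollification, and projective fields form a finite-dimensional space, so we may assume $V$ is smooth. Its second derivative in any direction $u$ is parallel to $u$. This means that
\begin{equation*}
\partial_i\partial_jV_k=\ell_i\delta_{jk}+\ell_j\delta_{ik}
\end{equation*}
for some functions $\ell_i$. Choosing $k\notin\{i,j\}$, we get $\partial_j\ell_i=\partial_j\partial_i\partial_kV_k=\partial_k(\partial_i\partial_jV_k)=0$. So $\ell$ is constant, and $V-(\ell\cdot x)x$ is affine.
\end{proof}

\begin{proposition}\label{prop:center}
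Let $0<\theta\le1$, and let $\eps$ be small enough in terms of $\theta$. If $\gamma$ is $\eps$-trapped, then some projective image of $\gamma$ is $O(\eps)$-trapped and has $|d_e(p)|\le\theta\eps$ whenever $e$ passes through $p\in\Omega_{1/2}$. The constant in $O(\eps)$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
Take a chord $E$ of $\Omega_{0.7}$ and a unit normal $\nu$. Let $v$ be a point where the line of $E$ meets $\partial\Omega$. Take $x\in E$, and move it a distance $1/10$ normal to both $E$ and $\nu$ to get $x'$. Then $\Delta(v;x,x')$ has normal $\nu$ and a side containing $E$. Apply Propositions~\ref{prop:field} and~\ref{prop:flat} to a strand along this side in the middle of a hoop. They give $D\cdot\nu=A+O(\eps^2)$ on $E$.

So for a suitable constant $C$, Lemma~\ref{lem:projective} applies to $D/(C\eps)$ with $\eta=O(\eps)$. We obtain a projective field $X$ with $|D-X|\le\theta\eps/2$ on $\Omega_{1/2}$. Its coefficients are $O(\eps)$.

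Let $g_t$, $0\le t\le1$, be the flow of $-X$. On $\Omega_2$ these projective transformations are within $O(\eps)$ of the identity in $\mathcal{C}^1$, and they carry osculating planes to osculating planes. Hence the twisted knots $g_t\gamma$ all $O(\eps)$-shadow $P$. (The total curvature of $\alpha_i$ cannot reach $\pi$, by Lemma~\ref{lem:shape}(1) and continuity.) Thus $g_1\gamma$ is $O(\eps)$-trapped.

Finally, $g_1(x)=x-X(x)+O(\eps^2)$. So the new displacement at $p$ is the normal component of $D(p)-X(p)$, up to $O(\eps^2)$.
\end{proof}

\section{Bounding the motion of the knot}\label{sec:estimate}

So far we have improved our control only in the center of the ball. Near $\partial\Omega$ a strand is not surrounded by others. We reach these strands through the planes of the hoops, which are determined by their central parts.

\begin{proposition}\label{prop:spread}
Let $\gamma$ be $\eps$-trapped, and let $\eps^2\le\rho\le\eps$. Suppose $|d_e(p)|\le\rho$ whenever $e$ passes through $p\in\Omega_{1/2}$. Then, after its marks are moved, $\gamma$ is $O(\rho)$-trapped.
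\end{proposition}

\begin{proof}
\emph{Planes.} Suppose the anchors of $\Delta(v;x,x')$ lie in $\Omega_{1/3}$. The function $A$ of Proposition~\ref{prop:flat} is $O(\rho)$ at $x$, at $x'$, and at the point a distance $1/10$ beyond $x$ on the ray from $v$. These three points span a definite area, so $A=O(\rho)$ on $Q\cap\Omega_2$. Thus
\begin{equation}\label{eqn:pinned}
\text{the middle of the hoop lies within $O(\rho)$ of the plane of $\Delta(v;x,x')$.}
\end{equation}

\emph{Edges.} Let $p$ lie in the middle third of any edge $e$. We claim that $d_e(p)=O(\rho)$. The quantity $1-|p|^2$ is at least the product of the distances from $p$ to the ends of $e$. So $p$ is at least $a^2/9>10\sigma$ from $\partial\Omega$.

Take any $o\in\Omega_{1/4}$ at distance at least $1/4$ from the line of $e$. Let $Q$ be the plane through $o$ and $e$, with unit normal $\nu$. Let $v$ be the point a distance $4\sigma$ beyond $p$ on the ray from $o$. Move $o$ a distance $1/20$ within $Q$, normal to this ray, to get $o'$. Now translate $v$, $o$ and $o'$ by $\pm\eps^2\nu$. This defines two triangles with anchors in $\Omega_{1/3}$. One has a side passing $\eps^2$ above $e$ at $p$, and the other has a side passing $\eps^2$ below. These sides make an angle with $e$ whose sine is at least $1/5$. By \eqref{eqn:pinned} and Lemma~\ref{lem:cross}, $d_e(p)\cdot\nu=O(\rho)$.

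We can choose two such points $o$ whose planes meet at an angle of at least $\arctan(1/4)$. This proves the claim. Now slide each mark to the point of its strand over $m_i$. The knot $O(\eps)$-shadows $P$ throughout the slide.

\emph{Tangents and binormals.} Fix $i$ and use $\Pi_i$ as the $xy$-plane. The six edges with indices $i-3\le j\le i+2$ lie within $O(\delta)$ of this plane, and the part of $\gamma$ along them projects with positive curvature. Over the middle third of edge $j$, the projection is a convex graph within $O(\rho)$ of a segment. So its direction at the mark is within $O(\rho)$ of $u_j$. The height there is also $O(\rho)$, and the mean value theorem gives a point $\phi_j$ with $w(\phi_j)=O(\rho)$.

The gaps $\phi_{j+1}-\phi_j$ are a definite amount more than $0$ and less than $\pi$. On each gap, $w$ therefore lies below a sinusoid of amplitude $O(\rho)$ with the same end values. Using the gaps on both sides, we get $w'(\phi_j)=O(\rho)$ for $i-2\le j\le i+1$. Comparing with the tangent sinusoids as well, we get $w=O(\rho)$ on $[\phi_{i-2},\phi_{i+1}]$. Since $w'+\int w$ is increasing by \eqref{eqn:mu}, also $w'=O(\rho)$ there. This interval contains $\alpha_i$. Hence conditions (1) and (2) of Definition~\ref{def:shadow} hold with $O(\rho)$ in place of $\eps$. By convexity, $\alpha_i$ lies within $O(\rho)$ of the solid triangle $\Theta=m_{i-1}p_im_i$.

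\emph{Corners.} It remains to show that $\alpha_i$ does not cut the corner at $p_i$. Let $y,y'$ be the points at distance $\eps^2$ from $p_i$ on its two edges, and let $L$ be the line through them. Take $o\in\Omega_{1/4}$ at distance at least $1/4$ from $\Pi_i$. Let $x,x'$ be the two points at distance $1/20$ from $o$ on the parallel to $L$, and put
\begin{equation*}
v=y-\eps^3(o-y).
\end{equation*}
The point $y$ is at least $a\eps^2/4$ from $\partial\Omega$, so $v\in\Omega$. The triangle $\Delta=\Delta(v;x,x')$ has anchors in $\Omega_{1/3}$, and its plane $Q$ meets $\Pi_i$ along $L$ at a definite angle.

The triangle $\Theta$ meets $L$ in $[y,y']$, whose length is comparable to $\eps^2$. The triangle $\Delta$ meets $L$ in a segment centered at $y$, whose length is comparable to $\eps^3$. The sides which cross $L$ do so at definite angles. So $\partial\Theta$ and $\partial\Delta$ have linking number $\pm1$, and their distance is at least a definite multiple of $\eps^3$.

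Close $\alpha_i$ with its chord to form a loop $\Gamma$. In the middle of a hoop for $\Delta$, take the lap between two marks on the side opposite $v$, and close it with its chord to form a loop $H$. For any knot which $\eps_1$-shadows $P$, the loop $\Gamma$ is within $O(\eps_1)$ of $\Pi_i$ and the loop $H$ is within $O(\eps_1)$ of $Q$. The first chord is a definite distance from $Q$, and the second is a definite distance from $\Pi_i$. In particular the end marks of $\alpha_i$ are not on the lap, so these are disjoint arcs of the knot. Thus $\Gamma$ and $H$ stay disjoint along the path from $\gamma_0$ to $\gamma$. For $\gamma_0$ they are within $O(\delta)$ of $\partial\Theta$ and $\partial\Delta$ as parametrized loops. By \eqref{eqn:delta}, their linking number is $\pm1$ for $\gamma_0$, and hence for $\gamma$.

Measure height by signed distance from $Q$, positive at $p_i$. By \eqref{eqn:pinned}, $H$ has height $O(\rho)$. No plane separates linked loops, so some point of $\alpha_i$ has height at least $-O(\rho)$. On $\Theta$ the height is at most $\eps^2$ minus a definite multiple of the distance to $p_i$. Since $\alpha_i$ is within $O(\rho)$ of $\Theta$, this point is within $O(\rho)$ of $p_i$.
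\end{proof}

\begin{corollary}\label{cor:contract}
If $\eps$ is below a certain absolute constant and $\delta\le\eps^6$, then every $\eps$-trapped knot has a projective image which, suitably marked, is $\eps/2$-trapped.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:center} gives an image which is $C\eps$-trapped, with $C\ge1$ absolute. Apply Proposition~\ref{prop:spread} with $C\eps$ in place of $\eps$ and $\rho=\theta\eps$. The result is $O(\theta\eps)$-trapped. Choose first $\theta$, and then $\eps$, small enough.
\end{proof}

We now iterate along an isotopy. The one difficulty is that the projective group is not compact.

\begin{theorem}\label{thm:rigid}
Let $\eps$ be sufficiently small, let $\delta\le\eps^6$, and let $\gamma_0$ $\delta$-shadow a $\delta$-weave $P$ with $N$ edges. Then every knot joined to $\gamma_0$ by a twisted isotopy has a projective image which $\eps$-shadows $P$. In particular it has order at most $3N$.
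\end{theorem}

\begin{proof}
Let $\gamma_t$, $0\le t\le1$, be a twisted isotopy. Let $S$ be the set of $t$ for which some projective image of $\gamma_t$, with some marks, is $\eps$-trapped. Then $S$ is open and contains $0$. To see that it is closed, let $t_k\in S$ converge to $t$. By Corollary~\ref{cor:contract} there are projective transformations $g_k$ such that $g_k\gamma_{t_k}$ is $\eps/2$-trapped. Represent them by $4\times4$ matrices of norm one. After passing to a subsequence, the matrices converge to some $G\ne0$, and the marks converge too.

Suppose $G$ is singular. In projective space its image lies in a plane $\Lambda$. Its kernel also lies in a plane, and so meets $\gamma_t$ at a finite set $\Sigma$ of parameters. Choose a large triangle at distance at least $1/4$ from $\Lambda$, and let $I_k$ be the parameter interval on which $g_k\gamma_{t_k}$ follows a hoop for it. If points of $I_k$ accumulated outside $\Sigma$, their images would accumulate on $\Lambda$, which is impossible. Since $I_k$ is connected, its length must tend to zero. Then $\gamma_{t_k}$ has order at most three on $I_k$ for large $k$. But the image of this arc makes four laps around a triangle, and has order at least four. This is a contradiction.

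So $G$ defines a projective transformation $g$. The knots $g_k\gamma_{t_k}$ stay in $\Omega_2$, and therefore converge in $\mathcal{C}^3$ to the twisted knot $g\gamma_t$. This knot $\eps$-shadows $P$; the bound on total curvature remains strict by Lemma~\ref{lem:shape}(1). Shadowing is an open condition, so for large $k$ the straight path from $g_k\gamma_{t_k}$ to $g\gamma_t$ consists of marked twisted knots which $\eps$-shadow $P$. Hence $t\in S$, and $S=[0,1]$.
\end{proof}

\section{Examples with constant torsion}\label{sec:examples}

We use the formula of Koenigs \cite{koenigs}. If $B$ is a smooth curve on $S^2$ with $\det(B,B',B'')>0$, and $\tau>0$ is a constant, then
\begin{equation}\label{eqn:koenigs}
\gamma=\frac1\tau\int B\times B'
\end{equation}
is twisted, with binormal $B$ and torsion $\tau$. Every smooth twisted curve of torsion $\tau$ arises this way.

\begin{lemma}\label{lem:adjust}
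Let $\gamma$ be given by \eqref{eqn:koenigs}.
\begin{enumerate}
\item Any open parameter interval supports a smooth three-parameter family of perturbations of $B$ on which $\int B\times B'$ is a local diffeomorphism.
\item If $\gamma$ is closed, it can be made into a knot of torsion $\tau$ by an arbitrarily small smooth perturbation of $B$, vanishing near any given finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bump function $\chi$, the variation $\dot B=\chi\,B\times B'$ changes $\int B\times B'$ at the rate
\begin{equation*}
2\int\dot B\times B'=-2\int\chi\,|B'|^2B .
\end{equation*}
No arc of $B$ lies on a great circle, so these vectors span $\R^3$. This proves (1).

For (2), choose $r>0$ so that all curves near $\gamma$ are injective on intervals of length $r$. Choose finitely many disjoint closed intervals avoiding the given set, so that every interval of length $r$ contains one, and place a family from (1) in each. Near zero, the parameters giving closed curves form a manifold. If $s$ and $s'$ are at least $r$ apart, both arcs between them contain one of our intervals. So $\gamma(s)-\gamma(s')$ is a submersion on this manifold. The pairs $(s,s')$ have only two dimensions, so by Sard's theorem almost every small closed perturbation is embedded.
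\end{proof}

To build a woven knot, we must travel between triangles while keeping the torsion constant. We do this with many copies of a small closed curve, obtained by Weiner's method \cite{weiner} of lifting a symmetric plane curve of zero area.

\begin{proposition}\label{prop:woven}
For every $\delta>0$, some smooth knot of constant positive torsion $\delta$-shadows a $\delta$-weave.
\end{proposition}

\begin{proof}
Consider the plane $12$-gon which turns left by a right angle at each vertex and has edge lengths $\lambda,1,1$, repeated four times. It is symmetric under a half turn, and its signed area is $4\lambda-\lambda^2$. Take $\lambda=4$, scale by $10^{-9}$, and center the result $Z$ at the origin of the $xy$-plane. Choose the midpoint of an edge as base point. Let $\mathcal{G}$ be the connected open set of orientation-preserving rigid motions which put the base point at distance less than $1-10^{-7}$ from the origin. For $g\in\mathcal{G}$ we have $gZ\subset\Omega$.

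Choose large triangles $\Delta_1,\dots,\Delta_k$ so that every large triangle is within $\delta$ of one of them. Let $Z_j$ be a copy of $\Delta_j$ in the $xy$-plane, traversed five times counterclockwise. Place it to start at the midpoint of a side, with the same base point and initial direction as $Z$. The motion $g_j$ carrying $Z_j$ to $\Delta_j$ lies in $\mathcal{G}$, because the sides have length at least $10^{-3}$.

Round the corners and slightly bow the edges of these polygons, to get smooth closed plane curves $c$ and $c_j$ of positive curvature. For the $12$-gons we can do this symmetrically and continuously in $\lambda$. By the intermediate value theorem, we may then assume that $c$ is symmetric and has signed area exactly zero. After a small motion of $c_j$ and a $\mathcal{C}^1$-small change near its base point, we may assume that $c_j$ agrees with $c$ there.

Let $J$ be the clockwise quarter turn. For small $\tau$, put
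\begin{equation*}
B=\Bigl(\tau Jc,\ \sqrt{1-\tau^2|c|^2}\Bigr),
\end{equation*}
and let $\hat c$ be the curve \eqref{eqn:koenigs} starting at the base point of $c$. Define $\hat c_j$ in the same way. These arcs are twisted, have torsion $\tau$, and converge smoothly to $c$ and $c_j$ as $\tau\to0$. The curve $\hat c$ is closed: by symmetry $\int B\times B'$ is vertical, and its vertical component is $2\tau^2$ times the signed area of $c$. The arc $\hat c_j$ agrees with $\hat c$ near its start. Near its end it agrees with $t_j\hat c$, where $t_j$ is a translation tending to the identity as $\tau\to0$.

Fix $\tau$. For each rigid motion $h$ near the identity there is an arc $\hat c^{\,h}$ of torsion $\tau$, close to $\hat c$, which agrees with $\hat c$ near its start and with $h\hat c$ near its end. To get it, interpolate between the two binormal curves with a cutoff function, and correct the endpoint by Lemma~\ref{lem:adjust}(1). An arc $g\hat c^{\,h}$ can be followed smoothly by any arc which starts like $gh\hat c$.

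For each $j$, taken cyclically, join $g_jt_j$ to $g_{j+1}$ by a finite chain of such small steps in $\mathcal{G}$. The corresponding arcs connect the pieces $g_j\hat c_j$ into a smooth closed twisted curve of torsion $\tau$. Let $P$ be the polygon which lists, in the same order, the vertices of the corresponding polygons $g_jZ_j$ and $gZ$.

Choose the rounding fine enough, then $\tau$ small enough, then the steps small enough. Consecutive pieces are placed by arbitrarily close motions. So their planes are arbitrarily close, and the edge joining them is arbitrarily close to a union of two collinear half-edges. Hence $P$ satisfies conditions (1) and (2) of Definition~\ref{def:weave}, and the polygons $g_jZ_j$ give condition (3). Each piece of the curve is arbitrarily close to a rounding of its polygon, so the inequalities of Definition~\ref{def:shadow} hold with tolerance $\delta$. They persist when we make the curve embedded by Lemma~\ref{lem:adjust}(2).
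\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locked}]
Combine Proposition~\ref{prop:woven} and Theorem~\ref{thm:rigid}, with $\delta=\eps^6$. By Lemma~\ref{lem:shape}(2), two knots which $\eps$-shadow $P$ are within $O(\eps)$ after reparametrization. Every point of $\Omega$ is a vertex of a large triangle, so $\gamma_0$ is within Hausdorff distance $O(\delta)$ of $\Omega$. Now replace $\eps$ by a small multiple of itself.
\end{proof}

The second kind of knot is made by fast coiling and a degree argument, in the manner of \cite{GRtors}. We arrange two places where the self-linking number can be changed at will.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
Start with a knot of type $K$ which meets each of two disjoint horizontal slabs in exactly two nearby vertical segments. In each slab, pinch the two strands together until they share a short vertical segment across the middle plane. Keep their tangents within $\pi/12$ of the vertical. Call the resulting closed unit-speed curve $f$, and let $s_1,\dots,s_4$ be the parameters where it meets the two middle planes. We may assume that none of the four arcs between them is planar.

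Choose a smooth periodic positive orthonormal frame $(E_1,E_2,f')$ and a smooth periodic function $\beta$ with values in $[\pi/6,\pi/3]$, all constant near each $s_k$. Require $\beta=\pi/4$ and $\pi/6$ on the two strands at the first middle plane, and $\beta=\pi/4$ and $\pi/3$ at the second. On each of the four arcs choose three bump functions $\chi_l$ whose integrals $\int\chi_lf'$ span $\R^3$. For small $\xi\in\R^{12}$ put $r=1+\sum\xi_l\chi_l$, and set
\begin{equation*}
\psi=\tau\int\frac{r}{\cos^2\beta},\qquad U=\cos\psi\,E_1+\sin\psi\,E_2,\qquad
B=\cos\beta\,U+\sin\beta\,f' .
\end{equation*}
Here $\tau$ is chosen, depending continuously on $\xi$, so that $\psi$ increases by $2\pi m$ over one period, for a large integer $m$. Then $B$ is periodic, and
\begin{equation*}
\det(B,B',B'')=(\psi')^3\cos^2\beta\sin\beta+O(m^2)>0 .
\end{equation*}
(In this proof constants may depend on the choices just made.) The curve \eqref{eqn:koenigs} satisfies
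\begin{equation}\label{eqn:coil}
\gamma'=r\,(f'-\tan\beta\,U)+O(1/m).
\end{equation}
Integrating by parts gives $\gamma=\int rf'+O(1/m)$.

Near $s_k$, the curve $\gamma$ is exactly a right-handed helix with vertical axis. Its radius is $\sin\beta\cos\beta/\tau$, and one turn has height $2\pi\cos^2\beta/\tau$. Let $C_k$ be the point of the axis level with $\gamma(s_k)$, and let $s_5$ be $s_1$ plus one period. The map
\begin{equation*}
\xi\longmapsto\bigl(C_{k+1}-C_k-f(s_{k+1})+f(s_k)\bigr)_{k=1}^{4}
\end{equation*}
is continuous and differs by $O(1/m)$ from a fixed invertible linear map. By Brouwer's theorem it has a zero with $\xi=O(1/m)$. For this $\xi$ the curve closes, and after a translation $C_k=f(s_k)$. So $\gamma$ crosses each middle plane in two coaxial helices. The outer one has radius $1/(2\tau)$ and the inner one has radius $\sqrt3/(4\tau)$. Make $\gamma$ embedded by Lemma~\ref{lem:adjust}(2), without changing $B$ near the $s_k$. The helices are only slightly translated, and their cylinders remain nested.

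Now $\gamma$ is uniformly close to $f$, and by \eqref{eqn:coil} its tangent is within $\pi/3+o(1)$ of $f'$. Away from the pinched parts it is therefore a graph over $f$ in a thin tube, and across each slab it is a two-strand braid. Such a braid can be undone by rotating everything above it. Hence $\gamma$ has type $K$.

Cut $\gamma$ along a middle plane. Raise the upper part by a height equal to $n_1$ turns of the outer helix and also to $n_2$ turns of the inner one, and continue both helices across the gap. The result is again a smooth knot of type $K$ and torsion $\tau$. To find its self-linking number, slide the axes together and compare the inserted piece, framed by its binormal, with two vertical strands with constant framings. It differs from them by $n_1$ full right-handed twists of the whole slab, followed by $n_2-n_1$ twists of a cylinder containing only the inner strand. The first operation is an ambient isotopy of the framed knot, obtained by rotating the upper half-space. The second adds $n_2-n_1$ to the framing. So $\SL$ changes by $n_2-n_1$.

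At the first plane, the height $3\pi/\tau$ gives $(n_1,n_2)=(3,2)$ and lowers $\SL$ by one. At the second, the height $\pi/\tau$ gives $(n_1,n_2)=(1,2)$ and raises it by one. We can thus reach $\SL=n$ while making arbitrarily many insertions of both kinds. A vertical plane through the axis meets every turn of an outer helix, so the order becomes arbitrarily large. Finally, scale by $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma_0$ and $M$ from Theorem~\ref{thm:locked}, and scale $\gamma_0$ to have torsion $1$. By Theorem~\ref{thm:flexible} there is a knot $\gamma_1$ of torsion $1$ with the same type and self-linking number and with order greater than $M$. It is not isotopic to $\gamma_0$ through knots of nonvanishing torsion.

As $\delta\to0$, the hoops make the knots of Proposition~\ref{prop:woven} cross the $xy$-plane arbitrarily many times. Order is bounded on the twisted isotopy class of each of them, so infinitely many classes occur.
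\end{proof}

\section{Further Directions}

We have shown that every pair consisting of a knot type and a self-linking number is realized by twisted knots, and that some pairs are realized by more than one twisted isotopy class. Our locked knots are very complicated, and the proof gives no information about simple knot types.

\begin{problem}
Are any two twisted unknots with the same self-linking number joined by a twisted isotopy?
\end{problem}

We also do not know whether one knot type and self-linking number can carry infinitely many classes. Our only tool for separating classes is a bound on the order, and it is possible that all rigidity disappears without one.

\begin{problem}
Consider the twisted isotopy classes which contain knots of arbitrarily large order. Is each of them determined by its knot type and self-linking number?
\end{problem}

\end{document}
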